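\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Generic simplicity and the non-crossing rule\\ for isotropic electromagnetic cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Maxwell eigenvalues of a Lipschitz cavity with a bounded measurable permittivity. We prove that the positive eigenvalues are all simple for a generic \emph{scalar} permittivity, which answers a question of Luzzini and Zaccaron. Next, we show that the strong Arnold hypothesis holds outside a set of infinite codimension, for isotropic as well as for anisotropic media. As a consequence, multiplicity $m$ has codimension at least $m(m+1)/2-1$, a bound which is attained in the ball, and generically the positive eigenvalues are algebraically independent. If the reference permittivity is Lipschitz, the perturbations can be confined to any open subset of the cavity.
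\end{abstract}

\section{Introduction}

This paper is about how often the resonant frequencies of an electromagnetic cavity coincide when the material inside it varies. Let a bounded domain $\Omega\subset\R^3$ with perfectly conducting walls be filled with a medium of permeability one. Its permittivity $\e$ is a function with values in the positive definite symmetric matrices, and the medium is isotropic when $\e$ is a scalar multiple of the identity $I_3$ at every point. Eliminating the magnetic field from Maxwell's equations at frequency $\sqrt\lambda$ leads to
\begin{equation}\label{prob}
\begin{cases}
\curl\curl E=\lambda\,\e E&\text{in }\Omega,\\
\dv \e E=0&\text{in }\Omega,\\
\nu\times E=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer normal. The multiplicity of the eigenvalue zero is fixed by the topology of $\Omega$, so only positive eigenvalues will be considered.

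Luzzini and Zaccaron \cite[Thm.~5.4]{LZ} proved that, if $\Omega$ is of class $C^{1,1}$, the positive eigenvalues are simple for a generic matrix-valued $\e\in W^{1,\infty}$. Their perturbations are anisotropic, and they asked whether scalar ones suffice \cite[Rem.~5.3]{LZ}. The difficulty is that, to first order, a scalar perturbation only sees the scalar products of the eigenvectors. Thus it does not split a double eigenvalue whose eigenvectors satisfy $E_1\cdot E_2=0$ and $|E_1|=|E_2|$. The dependence of the eigenvalues on the data has since been studied further in \cite{LLZ,LPZ}, but as far as we know this question has remained open.

Our first result answers it in the affirmative (see Theorem \ref{thm:simple}). The domain need only be Lipschitz. The unperturbed permittivity may be anisotropic and merely bounded, and if it is Lipschitz the scalar perturbation can be supported in any prescribed open set. The idea, familiar from small-amplitude homogenization (see Tartar \cite{Ta}), is that a rapidly oscillating scalar perturbation acts at second order like an anisotropic one.

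Generic simplicity is the first case of a much stronger expected statement. Among real symmetric matrices, an eigenvalue of multiplicity $m$ occurs in codimension $m(m+1)/2-1$ (von Neumann and Wigner \cite{vNW}). Arnold \cite{Ar} proposed that natural families of operators should behave in the same way, and the corresponding transversality condition was named the strong Arnold hypothesis by Colin de Verdi\`ere \cite{CdV}. Our main result is that, for problem \eqref{prob}, this hypothesis holds simultaneously for all positive eigenvalues outside a set of infinite codimension (see Theorem \ref{thm:main}). This is true in the class of scalar permittivities, in the class of all symmetric ones, and in every linear class of matrices in between. It follows that multiplicity $m$ has codimension at least $m(m+1)/2-1$, so that eigenvalues do not cross along a generic path, and that the positive eigenvalues of a generic isotropic cavity are algebraically independent. The exceptional set can be non-empty, and the bound on the codimension is attained in the ball for every $m$ (see Remark \ref{rem:cube} and Proposition \ref{prop:ball}).

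For scalar operators, generic simplicity goes back to Albert \cite{Al} and Uhlenbeck \cite{Uh}, and generic non-resonance was studied by Privat and Sigalotti \cite{PS}. For the curl operator we mention \cite{EP,Ke} on perturbations of the metric and \cite{GK2} on perturbations of the domain. The work closest to our main result is that of Greilhuber and Kepplinger \cite{GK}, who proved the analogous statement for the Laplace--Beltrami operator on a closed manifold, also within a conformal class. We owe to them the form of the statement and the general plan of playing a relation among eigenfunctions against the singularity of the Green kernel and unique continuation. For Maxwell's equations this plan meets two obstacles. The relevant singularity can cancel identically (see Remark \ref{rem:cancel}), which forces us to differentiate once more. Moreover, unique continuation is not available for measurable coefficients, which we overcome by analytic continuation to a medium that is Lipschitz and contains a small ball of vacuum.

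The paper is arranged as follows. Section \ref{sec:pre} fixes the setting and the notion of codimension. In Section \ref{sec:an} we reduce a multiple eigenvalue to a matrix depending analytically on $\e$. Section \ref{sec:gen} proves generic simplicity, and Section \ref{sec:cod} proves the main result and its sharpness.

\section{Some preliminaries}\label{sec:pre}

Functions are real-valued unless otherwise stated. We write $\Sym_m$ for the real symmetric $(m\times m)$-matrices and $a\otimes b:=ab^T$. Throughout the paper
\begin{equation}\label{ass}
\begin{gathered}
\Omega\subset\R^3\text{ is a bounded Lipschitz domain},\qquad D\subseteq\Omega\text{ is open and non-empty},\\
\mathbb M\text{ is a linear subspace of }\Sym_3\text{ containing }I_3.
\end{gathered}
\end{equation}
The case of main interest is $\mathbb M=\R I_3$. For $K>1$, let $\mathcal E_K$ be the set of $\e\in L^\infty(\Omega;\Sym_3)$ such that $k^{-1}I_3\le\e\le kI_3$ a.e.\ for some $k\in[1,K)$, and let $\mathcal E:=\bigcup_K\mathcal E_K$. We fix a reference permittivity $\e_*\in\mathcal E$ and set
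\[
\Y:=L^\infty(D;\mathbb M),\qquad \Y_c:=C_c^\infty(D;\mathbb M),\qquad \PP:=\mathcal E\cap(\e_*+\Y),
\]
where functions on $D$ are extended by zero. The admissible set $\PP$ is convex and open in $\e_*+\Y$. We will use one of the following assumptions.
\begin{itemize}
\item[(H1)] Either $D=\Omega$, or $\e_*$ is locally Lipschitz in $\Omega$.
\item[(H2)] $\e_*$ is locally Lipschitz in $\Omega$, and $\e_*(x)\in\mathbb M$ for $x\in D$.
\end{itemize}
For instance, if $D=\Omega$ and $\e_*=I_3$, then both hold and $\PP$ consists of \emph{all} the $\mathbb M$-valued elements of $\mathcal E$.

Let $V:=H_0(\curl,\Omega)$ and define $T(\lambda,\e):V\to V'$ by
\[
\langle T(\lambda,\e)u,v\rangle:=\int_\Omega\curl u\cdot\curl v\,dx-\lambda\int_\Omega\e u\cdot v\,dx.
\]
For $\lambda>0$ the eigenspace of \eqref{prob} is $\ker T(\lambda,\e)$, since the divergence condition follows by testing with $\nabla H^1_0(\Omega)\subset V$. We rely on three known results.

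\begin{theorem}[Weber \cite{We}, Picard \cite{Pi}]\label{thm:comp}
For $\e\in\mathcal E$, the space $\{u\in V:\dv\e u=0\}$ is compactly embedded in $L^2(\Omega)^3$. In particular the positive eigenvalues are isolated and have finite multiplicity.
\end{theorem}

\begin{theorem}[Nguyen and Wang \cite{NW}, see also \cite{BCT}]\label{thm:ucp}
Let $\e\in\mathcal E$ be locally Lipschitz and $\lambda>0$. If $u\in\ker T(\lambda,\e)$ vanishes on a non-empty open set, then $u=0$.
\end{theorem}

\begin{theorem}[Ax \cite{Ax}]\label{thm:ax}
Let $f_1,\dots,f_N$ be germs of holomorphic functions at a point of $\mathbb C^3$, linearly independent over $\mathbb Q$ modulo constants. Then the field $\mathbb C(f_1,\dots,f_N,e^{f_1},\dots,e^{f_N})$ has transcendence degree at least $N+1$ over $\mathbb C$.
\end{theorem}

Given $w_1,\dots,w_n\in\Y$ and $t\in\R^n$, we write $t\cdot w:=\sum_lt_lw_l$.

\begin{definition}\label{def:cod}
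A \emph{manifold of codimension $n$} is a non-empty set $Z=\{\e\in U:g(\e)=0\}$, where $U\subseteq\PP$ is open, $g:U\to\R^n$ is real analytic, and there are $w_1,\dots,w_n\in\Y_c$ such that the matrix $(dg_k(\e)[w_l])_{k,l}$ is invertible for all $\e\in U$. A subset of $\PP$ has \emph{codimension at least $N$} if it is covered by countably many manifolds of codimension at least $N$. It has \emph{infinite codimension} if this holds for every $N$.
\end{definition}

Since the directions $w_l$ are smooth, this notion gives genericity in all the usual topologies at once. In the next lemma one can take, for example, $X=\Y$, or the space of those elements of $\Y$ which belong to $W^{1,\infty}(\Omega)$, $C^k(\overline\Omega)$ or $C^\infty(\overline\Omega)$. The case $q=0$ is that of a single permittivity.

\begin{lemma}\label{lem:fam}
Let $X$ be a Fr\'echet space with $\Y_c\subseteq X\subseteq\Y$, the second inclusion being continuous. Let $q\ge0$, let $\gamma:[0,1]^q\to\PP$ be of class $C^1$, and let $S\subseteq\PP$ have codimension at least $q+1$. Then the set of $\eta\in X$ such that $\gamma(s)+\eta\in S$ for some $s$ is meagre in $X$.
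\end{lemma}
\begin{proof}
We may assume that $S=Z$ is a manifold of codimension $n>q$. It is a countable union of sets $Z'$ which are closed in $\e_*+\Y$. By compactness of the cube, the set of $\eta$ for which $\gamma+\eta$ meets $Z'$ is closed in $X$. For fixed $\eta$, the set $\{(s,t):\gamma(s)+\eta+t\cdot w\in Z\}$ is locally the graph of a $C^1$ function $t=t(s)$. Its projection on $\R^n$ has measure zero because $q<n$. Hence the closed set above has empty interior.
\end{proof}

\section{Analyticity and the derivative in $\e$}\label{sec:an}

The space $\Y$ is not separable and smooth functions are not dense in it. For this reason we work on neighborhoods that are small only in $L^1$.

\begin{definition}
A \emph{patch} centered at $\e_0\in\PP$ is a set
\[
U=\{\e\in\PP\cap\mathcal E_K:\|\e-\e_0\|_{L^1}<\delta\},
\]
where $\delta>0$, $K$ is rational, and $\e_0,\e_*\in\mathcal E_K$. A map $f$ from $U$ to a Banach space is \emph{tame} if it is real analytic with respect to the $L^\infty$ norm and, for every $k\ge0$, the map
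\[
(\e,\zeta_1,\dots,\zeta_k)\mapsto d^kf(\e)[\zeta_1,\dots,\zeta_k]
\]
is continuous with respect to the $L^1$ distance when the $\zeta_i$ range in a bounded subset of $\Y$. Maps depending on finitely many additional real variables are treated in the same way. A \emph{tame manifold} is a manifold as in Definition \ref{def:cod} for which $U$ is a patch and $g$ is tame. A tame manifold of codimension zero is a patch.
\end{definition}

Patches are convex and open in $\PP$. By the chain rule, tameness is preserved by directional derivatives, by products, by analytic functions of finitely many variables, and by substitutions $\e\mapsto\e+t(\e)\cdot w$ with $t$ tame. We record four further facts.

\begin{itemize}
\item[(a)] If $\e_0$ lies in a patch $U$, there are a patch $U'$ centered at $\e_0$ and $\rho>0$ such that $\e+\zeta\in U$ for all $\e\in U'$ and $\zeta\in\Y$ with $\|\zeta\|_\infty<\rho$. It suffices to decrease $K$ slightly and to take $\delta$ small.
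\item[(b)] Every family of patches has a countable subfamily with the same union. Indeed, the patches with a given $K$ are open subsets of the separable metric space $(\PP\cap\mathcal E_K,L^1)$. The same holds for products of patches with open subsets of a given Euclidean space.
\item[(c)] If $f$ is tame and real-valued, then $df(\e)$ is integration against an $L^1$ function, by the Radon--Nikodym theorem.
\item[(d)] Let $h(\e,t)\in\R^n$ be tame, with $t$ near $t_0\in\R^n$. Suppose that $h(\e_0,t_0)=0$ and that $\partial_th(\e_0,t_0)$ is invertible. Then, on a patch centered at $\e_0$, the equation $h=0$ has a unique solution $t(\e)$ in a small ball around $t_0$, and this solution is tame. Indeed, the usual contraction argument uses only the continuity of $h$ and $\partial_th$, and gives an $L^1$-continuous solution. This is analytic by the analytic implicit function theorem, and tame by implicit differentiation.
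\end{itemize}

Let $Z=\{g=0\}$ be a tame manifold and $\e_0\in Z$, and let $w_1,\dots,w_n\in\Y_c$ be any directions for which $(dg_k(\e_0)[w_l])$ is invertible. Applying (a) and (d) to $g(\e+t\cdot w)$ gives a patch $U'$ centered at $\e_0$ and a retraction
\begin{equation}\label{retr}
\Psi:U'\to Z,\qquad \Psi(\e)=\e+t(\e)\cdot w,
\end{equation}
with $t$ tame. It is the identity on $Z\cap U'$, and $d\Psi[w_l]=0$ on $U'$.

The next lemma iterates the classical way of covering the zero set of an analytic function by hypersurfaces.

\begin{lemma}\label{lem:cover}
Let $S$ be the common zero set of a family of real-valued tame functions on a patch $U$, and let $N\ge1$. Suppose that $S$ contains no tame manifold of codimension less than $N$ defined on a patch contained in $U$. Then $S$ has codimension at least $N$.
\end{lemma}
\begin{proof}
All patches below are contained in $U$. By induction, starting from $Z=U$, it suffices to show that if $Z=\{g=0\}$ is a tame manifold of codimension $n<N$, then $S\cap Z$ is covered by countably many tame manifolds of codimension $n+1$. By (b) it is enough to cover $S\cap Z\cap U'$, with $U'$ as in \eqref{retr}.

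Since $Z\cap U'\not\subseteq S$, the family contains a function $f$ such that $F:=f\circ\Psi$ is not identically zero. Fix a countable set $\mathcal D\subset\Y_c$, dense in $\Y_c$ for the uniform norm. Every element of $\Y$ is the $L^1$ limit of a bounded sequence in $\mathcal D$. As $F$ is tame and $U'$ is convex, at each point of $U'$ some derivative of $F$ (of order $\geq 0$) along directions in $\mathcal D$ is non-zero.

At a point $\e\in S\cap Z\cap U'$ we have $F(\e)=0$. Take such a non-zero derivative $d^kF(\e)[\zeta_1,\dots,\zeta_k]$ of least order $k\ge1$, and set $h:=d^{k-1}F[\zeta_1,\dots,\zeta_{k-1}]$. Then $h(\e)=0$ and $dh(\e)[\zeta_k]\ne0$, while $dh[w_l]\equiv0$. Thus $(g,h)$, with the directions $w_1,\dots,w_n,\zeta_k$, defines a tame manifold of codimension $n+1$ on a patch centered at $\e$. There are countably many tuples $(\zeta_1,\dots,\zeta_k)$, and for each of them countably many patches suffice by (b).
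\end{proof}

We now carry out a Lyapunov--Schmidt reduction on a patch.

\begin{proposition}\label{prop:red}
Let $\lambda_0>0$ be an eigenvalue of multiplicity $m$ for $\e_0\in\PP$. There exist an arbitrarily short open interval $J\ni\lambda_0$, a patch $U$ centered at $\e_0$, and tame maps
\[
\Lambda:U\to J,\qquad A:U\to\{A\in\Sym_m:\tr A=0\},\qquad E_1,\dots,E_m:U\to V,
\]
the $E_i(\e)$ being linearly independent, with the following properties.
\begin{itemize}
\item[i)] A number $\lambda\in J$ is an eigenvalue of multiplicity $m$ for $\e\in U$ if and only if $\lambda=\Lambda(\e)$ and $A(\e)=0$. In this case the $E_i(\e)$ are a basis of the eigenspace.
\item[ii)] At every $\e\in U$ and for every $\zeta\in\Y$,
\begin{equation}\label{dA}
dA_{ij}[\zeta]=-\int_\Omega\big(d\Lambda[\zeta]\,\e+\Lambda\zeta\big)E_i\cdot E_j\,dx.
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
Let $e_1,\dots,e_m$ be a basis of the eigenspace and let
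\[
V_0:=\Big\{v\in V:\int_\Omega\e_0v\cdot e_i\,dx=0\text{ for all }i\Big\}.
\]
Note that $\nabla H^1_0(\Omega)\subset V_0$. We claim that, for $J$ and $U$ small enough, there is $c>0$ such that
\begin{equation}\label{inv}
\|T(\lambda,\e)v\|_{V_0'}\ge c\|v\|_V\qquad\forall v\in V_0,\ (\lambda,\e)\in J\times U.
\end{equation}
Fix an admissible $K$. If the claim fails, there are $\lambda_n\to\lambda_0$, $\e_n\in\mathcal E_K$ converging to $\e_0$ in $L^1$, and unit vectors $v_n\in V_0$ with $T(\lambda_n,\e_n)v_n\to0$ in $V_0'$. Multiplication by $\e_n$ converges strongly on $L^2$. Hence every weak limit point of $v_n$ lies in $V_0\cap\ker T(\lambda_0,\e_0)=\{0\}$. Write $v_n=v_n'+\nabla\psi_n$ with $\psi_n\in H^1_0(\Omega)$ and $\dv v_n'=0$. By Theorem \ref{thm:comp}, $v_n'\to0$ in $L^2$. Testing with $\nabla\psi_n$ gives $\nabla\psi_n\to0$ in $L^2$, and then testing with $v_n$ gives $\curl v_n\to0$. This contradiction proves \eqref{inv}.

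By symmetry, $T=T(\lambda,\e)$ is then an isomorphism from $V_0$ onto $V_0'$. So there is a unique $u_i(\lambda,\e)\in e_i+V_0$ such that $Tu_i$ vanishes on $V_0$. It is analytic, and its derivatives are obtained from $e_i$ by repeatedly applying multiplication operators and the inverse of this isomorphism. These operators are uniformly bounded, and they converge strongly when the coefficients converge boundedly in $L^1$. Hence $u_i$ is tame. Set
\[
M_{ij}(\lambda,\e):=\langle Tu_i,u_j\rangle.
\]
Since $V=\operatorname{span}\{u_i\}\oplus V_0$, we have
\begin{equation}\label{ker}
\ker T(\lambda,\e)=\Big\{\sum_ia_iu_i(\lambda,\e):M(\lambda,\e)a=0\Big\}.
\end{equation}
The derivatives of $u_i$ lie in $V_0$, and therefore
\begin{equation}\label{dM}
dM_{ij}[\dot\lambda,\zeta]=-\int_\Omega(\dot\lambda\e+\lambda\zeta)u_i\cdot u_j\,dx.
\end{equation}
In particular $\partial_\lambda\tr M<0$. After shrinking $J$ and $U$, we define $\Lambda(\e)$ by $\tr M(\Lambda(\e),\e)=0$ using (d). We then set $A(\e):=M(\Lambda(\e),\e)$ and $E_i(\e):=u_i(\Lambda(\e),\e)$. Statements i) and ii) follow from \eqref{ker} and \eqref{dM}.
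\end{proof}

Given $P$ distinct positive eigenvalues of $\e_0$, with multiplicities $m_1,\dots,m_P$, we apply the proposition to each of them with disjoint intervals $J_p$ and a common patch $U$. We call the resulting maps $\Lambda^p,A^p,E^p_i$ a \emph{chart} of type $(m_1,\dots,m_P)$. By (b), countably many of the sets $U\times J_1\times\dots\times J_P$ cover all the tuples $(\e,\lambda_1,\dots,\lambda_P)$ in which the $\lambda_p$ are distinct positive eigenvalues of $\e$ with these multiplicities. It will therefore always be enough to work in one chart. The \emph{products} of the chart are the functions
\begin{equation}\label{prod}
E^p_i(\e)\cdot E^p_j(\e)\in L^1(D),\qquad 1\le p\le P,\quad1\le i\le j\le m_p.
\end{equation}

\begin{lemma}\label{lem:sub}
If the products \eqref{prod} are linearly independent at $\e\in U$, then the differential of $(\Lambda^p,A^p)_{p=1}^P$ at $\e$ is surjective, even when restricted to $C_c^\infty(D)I_3$.
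\end{lemma}
\begin{proof}
By assumption, the map $\phi\mapsto(\Lambda^p\int\phi\,E^p_i\cdot E^p_j\,dx)$ sends $C_c^\infty(D)$ onto $\prod_p\Sym_{m_p}$. By \eqref{dA} it factors through the differential in question, whose target has the same dimension.
\end{proof}

\section{The spectrum is simple for generic scalar permittivities}\label{sec:gen}

We first compute the response of an eigenvector to an oscillating scalar perturbation. Given a unit vector $\xi\in\R^3$, we set
\[
c_n(x):=\cos(n\,\xi\cdot x),\qquad\zeta_n:=c_n\mathbf 1_DI_3\in\Y.
\]
By (c) and the Riemann--Lebesgue lemma, $df(\e)[\zeta_n]\to0$ for every real-valued tame $f$.

\begin{lemma}\label{lem:osc}
Let $E$ be one of the maps $E_i$ of Proposition \ref{prop:red}. At every $\e\in U$,
\[
dE[\zeta_n]+c_n\mathbf 1_D\,\frac{E\cdot\xi}{\e\xi\cdot\xi}\,\xi\longrightarrow0\qquad\text{in }L^2(\Omega)^3.
\]
\end{lemma}
\begin{proof}
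Set $f:=\mathbf 1_D(E\cdot\xi)/(\e\xi\cdot\xi)$ and $F:=\mathbf 1_DE-f\e\xi$, so that $F\cdot\xi=0$. Given $\delta>0$, choose smooth $f'$ and $F'$ with compact support in $\Omega$, within $\delta$ of $f$ and $F$ in $L^2$, and such that $F'\cdot\xi=0$. Let $\psi_n:=n^{-1}\sin(n\,\xi\cdot x)f'$. Then
\begin{equation}\label{osc}
\nabla\psi_n=c_nf'\xi+O(1/n),\qquad c_nF'=\curl\big(n^{-1}\sin(n\,\xi\cdot x)\,F'\times\xi\big)+O(1/n)
\end{equation}
in $L^2$. The second formula shows that $c_nF'\to0$ in $V'$.

Let $T=T(\Lambda(\e),\e)$. Differentiating the identity $\langle TE,v\rangle=0$, valid for $v\in V_0$, we find that in $V_0'$
\[
T\big(dE[\zeta_n]+\nabla\psi_n\big)=d\Lambda[\zeta_n]\,\e E+\Lambda\big(c_n\mathbf 1_DE-\e\nabla\psi_n\big)=\Lambda c_nF'+O(\delta)+o(1).
\]
Both $dE[\zeta_n]$ and $\nabla\psi_n$ belong to $V_0$. Hence \eqref{inv} gives $\limsup_n\|dE[\zeta_n]+\nabla\psi_n\|_V\le C\delta$, with $C$ independent of $\delta$. The first formula in \eqref{osc} completes the proof.
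\end{proof}

It follows that a relation among scalar products which persists under perturbation is in fact a relation among tensor products.

\begin{proposition}\label{prop:tensor}
Let $Z=\{g=0\}$ be a tame manifold whose patch is contained in that of a chart. Let $C^p$ be tame maps on this patch with values in $\Sym_{m_p}$, and set
\begin{equation}\label{Q}
Q(\e):=\sum_{p,i,j}C^p_{ij}(\e)\,E^p_i(\e)\otimes E^p_j(\e)\in L^1(D;\Sym_3).
\end{equation}
If $\tr Q=0$ on $Z$, then $Q=0$ on $Z$.
\end{proposition}
\begin{proof}
Fix $\e\in Z$ and a unit vector $\xi$. Since $dg[\zeta_n]\to0$, there are $t_n\to0$ such that $\zeta_n+t_n\cdot w$ is tangent to $Z$ at $\e$. The derivative of $\tr Q$ in this direction vanishes, so $d(\tr Q)[\zeta_n]\to0$ in $L^1(D)$. On the other hand $dC^p[\zeta_n]\to0$, and Lemma \ref{lem:osc} gives
\[
d(\tr Q)[\zeta_n]=2\sum_{p,i,j}C^p_{ij}E^p_i\cdot dE^p_j[\zeta_n]+o(1)=-2c_n\frac{Q\xi\cdot\xi}{\e\xi\cdot\xi}+o(1)
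\]
in $L^1(D)$. As $|c_n|\ge c_n^2$ and $c_n^2\to1/2$ weakly$^*$, we get $Q\xi\cdot\xi=0$ a.e.\ in $D$. Since $\xi$ is arbitrary and $Q$ is symmetric, $Q=0$.
\end{proof}

\begin{theorem}\label{thm:simple}
Assume \eqref{ass} and {\rm(H1)}. Then the set of $\e\in\PP$ with a multiple positive eigenvalue has codimension at least one. In particular, let $\tilde\e\in\PP$ and let $X$ be as in Lemma \ref{lem:fam}. Then all the positive eigenvalues of $\tilde\e+\eta$ are simple for $\eta$ in a residual subset of $\{\eta\in X:\tilde\e+\eta\in\mathcal E\}$.
\end{theorem}
\begin{proof}
Consider a chart of type $(m)$ with $m\ge2$. By Lemma \ref{lem:cover}, it suffices to show that $A$ does not vanish identically on any patch $U'\subseteq U$. Suppose that it does. The Gram matrix $\mathcal G:=(\int_\Omega\e E_i\cdot E_j\,dx)$ is tame and positive definite, and the fields $\hat E_i:=\sum_j(\mathcal G^{-1/2})_{ij}E_j$ are a basis of the eigenspace. By \eqref{dA},
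\[
\Lambda\int_\Omega\phi\,\hat E_i\cdot\hat E_j\,dx=-d\Lambda[\phi I_3]\,\delta_{ij}\qquad\forall\phi\in C_c^\infty(D).
\]
Thus $\hat E_1\cdot\hat E_2=0$ and $|\hat E_1|=|\hat E_2|$ a.e.\ in $D$, for every $\e\in U'$. Proposition \ref{prop:tensor} with $Z=U'$ yields
\[
\hat E_1\otimes\hat E_2+\hat E_2\otimes\hat E_1=0\qquad\text{a.e.\ in }D.
\]
Applying this matrix to $\hat E_1$ gives $|\hat E_1|^2\hat E_2=0$, whence $\hat E_1=0$ in $D$. This is absurd if $D=\Omega$. Otherwise, since $\e=\e_*$ outside $D$, the field $\hat E_1$ is also an eigenvector for $\e_*$, and we contradict Theorem \ref{thm:ucp}. The last assertion is Lemma \ref{lem:fam} with $q=0$.
\end{proof}

With $D=\Omega$ and $X=W^{1,\infty}(\Omega;\mathbb M)$, the choice $\mathbb M=\Sym_3$ recovers \cite[Thm.~5.4]{LZ}. The choice $\mathbb M=\R I_3$ answers the question in \cite[Rem.~5.3]{LZ}, whether or not the unperturbed permittivity is scalar.

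\section{The codimension of multiple eigenvalues}\label{sec:cod}

\begin{definition}
Let $\e\in\PP$ and choose a basis $(E^\lambda_i)_i$ of the eigenspace of each positive eigenvalue $\lambda$. We say that $\e$ is \emph{stable} if the functions $E^\lambda_i\cdot E^\lambda_j$, for all $\lambda$ and all $i\le j$, are linearly independent in $L^1(D)$.
\end{definition}

This does not depend on the bases. By Lemma \ref{lem:sub}, at a stable permittivity the strong Arnold hypothesis holds with respect to scalar perturbations supported in $D$, jointly for any finite set of positive eigenvalues. We begin with two lemmas.

\begin{lemma}\label{lem:pdo}
Let $\mathcal K$ be a classical pseudodifferential operator on a ball $B$. If $\mathcal K\phi\in C^\infty(B)$ for every bounded $\phi$ with compact support in $B$, then the kernel of $\mathcal K$ is smooth on $B\times B$.
\end{lemma}
\begin{proof}
Otherwise the symbol has a first non-zero homogeneous term, which is non-zero at some $(x_0,\xi_0)$. By microlocal ellipticity \cite[Thm.~18.1.28]{Ho}, this point is not in the wave front set of any such $\phi$. This is false for the indicator function of a small ball whose boundary passes through $x_0$ with normal $\xi_0$.
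\end{proof}

For $\kappa>0$, $z\in\R^3\setminus\{0\}$ and $r=|z|$, we set
\[
\Phi_\kappa(z):=\frac{\cos\kappa r}{4\pi r},\qquad G_\kappa:=(\kappa^2I_3+\nabla^2)\Phi_\kappa,
\]
where $\nabla^2$ is the Hessian. With $\Pi:=r^{-2}z\otimes z$, a direct computation gives
\begin{equation}\label{green}
4\pi r^3G_\kappa=\operatorname{Re}\big(e^{{\rm i}\kappa r}\Gamma_\kappa\big),\qquad\Gamma_\kappa:=(1-{\rm i}\kappa r)(3\Pi-I_3)+\kappa^2r^2(I_3-\Pi).
\end{equation}
In particular $r^5G_\kappa$ is real analytic on all of $\R^3$. Note also that a distribution solving $\curl\curl u=\kappa^2u$ in a ball satisfies $\dv u=0$ and $\Delta u+\kappa^2u=0$, and is therefore real analytic.

\begin{lemma}\label{lem:rigid}
Let $B$ be a ball and let $\kappa_1,\dots,\kappa_P>0$ be distinct. For $1\le i\le m_p$, let $E^p_i$ solve $\curl\curl E^p_i=\kappa_p^2E^p_i$ in $B$. Given $C^p\in\Sym_{m_p}$, set
\begin{gather*}
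k_p(x,y):=\sum_{i,j}C^p_{ij}E^p_i(x)\otimes E^p_j(y),\\
H(x,y):=\sum_p\Big(k_p(x,y)G_{\kappa_p}(x-y)+G_{\kappa_p}(x-y)k_p(x,y)^T\Big)\qquad(x\ne y).
\end{gather*}
If $H$ extends smoothly to $B\times B$, then $k_p=0$ for all $p$.
\end{lemma}
\begin{proof}
We write $z=x-y$ and $r=|z|$. The function $r^5H$ is analytic on $B\times B$. A non-zero analytic function of $t$ divided by $|t|^5$ is never smooth at $t=0$. Restricting $H(\cdot,y)$ to the lines through $y$, we conclude that $H=0$. By \eqref{green},
\begin{equation}\label{exp}
\sum_p\big(e^{{\rm i}\kappa_pr}L_p+e^{-{\rm i}\kappa_pr}\overline{L_p}\,\big)=0,\qquad L_p:=k_p\Gamma_{\kappa_p}+\Gamma_{\kappa_p}k_p^T.
\end{equation}

We claim that every $L_p$ vanishes. Suppose that an entry of some $L_p$ is non-zero at $(x_0,y_0)$, where $x_0\ne y_0$. For any $n$ we can choose distinct points $x_1,\dots,x_n\neq y_0$ near $x_0$ such that this entry is non-zero at each $(x_s,y_0)$. We work with germs of functions of $y$ at $y_0$. Let $\mathbb F$ be the field generated over $\mathbb C$ by the coordinates of $y$, the functions $r_s:=|x_s-y|$, and the components of all the $E^p_i(y)$. Its transcendence degree is at most $d_0:=3+3\sum_pm_p$.

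Let $\beta_1,\dots,\beta_b$ be a $\mathbb Z$-basis of the additive group generated by the $\kappa_p$. The numbers $\pm\kappa_p$ are distinct. So, for each $s$, the chosen entry of \eqref{exp} at $x=x_s$ is a non-trivial Laurent polynomial relation over $\mathbb F$ among $e^{{\rm i}\beta_1r_s},\dots,e^{{\rm i}\beta_br_s}$. The field generated over $\mathbb F$ by all the $e^{{\rm i}\beta_lr_s}$ therefore has transcendence degree at most $d_0+n(b-1)$ over $\mathbb C$.

On the other hand, the $nb$ germs ${\rm i}\beta_lr_s$ are $\mathbb Q$-linearly independent modulo constants. Indeed, a relation $\sum_sa_sr_s=\text{const}$ extends by analyticity to all $y\in\R^3$, and the singularity at $x_s$ forces $a_s=0$. By Theorem \ref{thm:ax} the transcendence degree is at least $nb+1$. For $n\ge d_0$ this is a contradiction, and the claim follows.

Now fix $p$ and drop it from the notation. The imaginary and real parts of $L=0$ give
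\[
3(k\Pi+\Pi k^T)=k+k^T\qquad\text{and}\qquad k\Pi+\Pi k^T=k+k^T.
\]
Thus $k+k^T=0$ and $(kz)\otimes z+z\otimes(kz)=0$, that is, $k$ is antisymmetric and $kz=0$. Fix $y\in B$. Then $k(x,y)a=v(x)\times a$ for all $a\in\R^3$, where $v$ is analytic in $B$ and parallel to $x-y$. The columns of $k(\cdot,y)$ are divergence free and solve the Helmholtz equation, so $\curl v=0$ and $\Delta v+\kappa^2v=0$. Hence $v=\nabla\psi$, where $\psi:=-\kappa^{-2}\dv v$ solves the Helmholtz equation. Since its gradient is radial, $\psi$ is radial about $y$ near $y$. By analyticity,
\[
v(x)=\alpha(y)\nabla\sigma(x-y)\quad\text{in }B,\qquad\sigma(z):=\frac{\sin\kappa|z|}{|z|},
\]
for some $\alpha(y)\in\R$.

If $k\not\equiv0$, then $\alpha(y)\ne0$ for $y$ in an open set. For these $y$, the function $\partial_1\sigma(\cdot-y)$ lies in the finite-dimensional space spanned by the components of the $E_i$, and so do all its derivatives in $y$. Thus $R(\partial_1)\sigma=0$ for a non-zero polynomial $R$, first in an open set and then in $\R^3$. This is impossible, because the Fourier transform of $\sigma$ is a non-zero multiple of the surface measure on the sphere of radius $\kappa$.
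\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:core}
Assume \eqref{ass} and {\rm(H2)}. Given a chart with patch $U$, let $S$ be the set of $\e\in U$ such that $A^p(\e)=0$ for all $p$ and the products \eqref{prod} are linearly dependent. Then $S$ contains no tame manifold defined on a patch contained in $U$.
\end{proposition}
\begin{proof}
Suppose that $Z=\{g=0\}\subseteq S$ is such a manifold.

\emph{Step 1: a relation along $Z$.} Denote the products by $f_1,\dots,f_d$. Choose $\e_0\in Z$ at which the dimension $d'<d$ of their span is largest. We may assume that $f_1,\dots,f_{d'}$ are independent at $\e_0$. Pick $\phi_1,\dots,\phi_{d'}\in C_c^\infty(D)$ such that $(\int\phi_af_b\,dx)_{a,b\le d'}$ is invertible at $\e_0$, and hence on a patch centered at $\e_0$. Replace $Z$ by its intersection with this patch. By maximality of $d'$, on $Z$ the function $f_{d'+1}$ is a linear combination of $f_1,\dots,f_{d'}$, and by Cramer's rule the coefficients are tame. Thus there are tame maps $C^p$, never all zero, such that the matrix $Q$ in \eqref{Q} has zero trace on $Z$. By Proposition \ref{prop:tensor},
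\begin{equation}\label{Q0}
Q=0\quad\text{on }Z.
\end{equation}

\emph{Step 2: $Z$ contains a locally Lipschitz permittivity $\e_1$ which equals $I_3$ in a ball $B\subset D$.} Fix $x_0\in D$. Multiplying the directions $w_l$ by a cut-off function, we can make them vanish near $x_0$ with an arbitrarily small change in $L^1$. Since $g$ is tame, $(dg_k(\e_0)[w_l])$ remains invertible. Let $\Psi:U'\to Z$ be the retraction \eqref{retr} along these directions.

Take $\chi_n\in C_c^\infty(D;[0,1])$ tending pointwise to one in $D$. Let $\e^{(n)}$ be a mollification of $\e_0$ at a scale smaller than $1/n$ and than the distance of $\operatorname{supp}\chi_n$ from $\partial D$. Take also $\theta_n\in C_c^\infty(D;[0,1])$ equal to one near $x_0$, with supports shrinking to $x_0$. Set
\[
\hat\e_n:=\theta_nI_3+(1-\theta_n)\big(\chi_n\e^{(n)}+(1-\chi_n)\e_*\big).
\]
By (H2), $\hat\e_n$ is locally Lipschitz and belongs to $\PP$. By convexity, it belongs to every $\mathcal E_K$ that contains $\e_0$ and $\e_*$. Moreover $\hat\e_n\to\e_0$ in $L^1$. So $\hat\e_n\in U'$ for large $n$, and $\e_1:=\Psi(\hat\e_n)$ has the required properties.

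\emph{Step 3: differentiation of \eqref{Q0}.} From now on everything is evaluated at $\e_1$. The numbers $\kappa_p:=\sqrt{\Lambda^p}$ are distinct, and $\curl\curl E^p_i=\kappa_p^2E^p_i$ in $B$. For a compactly supported vector field $F$ let
\[
R_pF:=(\kappa_p^2+\nabla\dv)(\Phi_{\kappa_p}*F).
\]
Since $\Phi_\kappa$ is a fundamental solution of $-\Delta-\kappa^2$, the operator $R_p$ is a classical pseudodifferential operator, and $(\curl\curl-\kappa_p^2)R_pF=\kappa_p^2F$. For bounded $\phi$ with compact support in $B$ define
\[
\mathcal K\phi:=\sum_{p,i,j}C^p_{ij}\Big(E^p_i\otimes R_p(\phi E^p_j)+R_p(\phi E^p_j)\otimes E^p_i\Big)\qquad\text{in }B.
\]
The entries of $\mathcal K$ are classical pseudodifferential operators on $B$. Off the diagonal, the kernel of $\mathcal K$ is the function $H$ of Lemma \ref{lem:rigid}.

We claim that $\mathcal K\phi$ is always smooth. Suppose first that
\begin{equation}\label{constr}
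dg[\phi I_3]=0,\qquad d\Lambda^p[\phi I_3]=0,\qquad dC^p[\phi I_3]=0\qquad\forall p.
\end{equation}
Then $\phi I_3$ is tangent to $Z$. On $Z$ we have $A^p=0$, hence $T(\Lambda^p(\e),\e)E^p_j(\e)=0$. Differentiating, we see that $\dot E^p_j:=dE^p_j[\phi I_3]$ solves
\[
(\curl\curl-\kappa_p^2)\dot E^p_j=\kappa_p^2\phi E^p_j\qquad\text{in }B.
\]
So $\dot E^p_j-R_p(\phi E^p_j)$ solves the homogeneous equation and is smooth in $B$. Differentiating \eqref{Q0} gives
\[
\sum_{p,i,j}C^p_{ij}\big(E^p_i\otimes\dot E^p_j+\dot E^p_j\otimes E^p_i\big)=0,
\]
and therefore $\mathcal K\phi$ is smooth.

Now let $\phi$ be arbitrary. By (c), the left-hand sides in \eqref{constr} are finitely many functionals with $L^1$ densities. A linear combination of them which vanishes on $C_c^\infty(B)$ vanishes on $L^\infty(B)$. Hence there is $\phi'\in C_c^\infty(B)$ such that $\phi-\phi'$ satisfies \eqref{constr}. Since $\mathcal K\phi'$ is smooth, the claim follows.

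\emph{Step 4: conclusion.} By Lemmas \ref{lem:pdo} and \ref{lem:rigid}, $k_p=0$ on $B\times B$ for all $p$. As $\e_1$ is locally Lipschitz, Theorem \ref{thm:ucp} shows that $E^p_1,\dots,E^p_{m_p}$ are linearly independent on $B$. Hence $C^p=0$ for all $p$, contrary to Step 1.
\end{proof}

\begin{remark}\label{rem:cancel}
The passage from $\tr Q=0$ to $Q=0$ is essential. Differentiating only the scalar relation produces the kernel $\tr H$, which vanishes whenever the $k_p$ are antisymmetric. Non-zero kernels of this kind do arise from plane waves. An example is $k(x,y)a=\sin(\kappa(x_3-y_3))\,(0,0,1)\times a$.
\end{remark}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{ass} and {\rm(H2)}.
\begin{itemize}
\item[i)] The set of $\e\in\PP$ which are not stable has infinite codimension.
\item[ii)] Let $m_1,\dots,m_P\ge1$. The set of $\e\in\PP$ having $P$ distinct positive eigenvalues of multiplicities at least $m_1,\dots,m_P$ has codimension at least
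\[
\sum_{p=1}^P\Big(\frac{m_p(m_p+1)}2-1\Big).
\]
\item[iii)] Outside a set of codimension at least one, the positive eigenvalues are simple and algebraically independent over $\mathbb Q$.
\end{itemize}
\end{theorem}
\begin{proof}
i) A linear relation involves finitely many eigenvalues. So the permittivities that are not stable are covered by the sets $S$ of Proposition \ref{prop:core} attached to countably many charts. Each $S$ is the common zero set of the entries of the $A^p$ and of the determinants $\det(\int\phi_af_b\,dx)_{a,b\le d}$, where $f_1,\dots,f_d$ are the products and the $\phi_a$ range in $C_c^\infty(D)$. These functions are tame. By Proposition \ref{prop:core}, Lemma \ref{lem:cover} applies for every $N$.

ii) By taking a countable union we may assume that the multiplicities are exactly $m_1,\dots,m_P$. In a chart of this type we must consider the set $\{A^1=0,\dots,A^P=0\}$. Its subset $S$ has infinite codimension. By Lemma \ref{lem:sub}, each of its other points is the center of a patch in which it is a tame manifold of exactly the stated codimension. We conclude by (b).

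iii) Simplicity follows from ii). Consider a chart of type $(1,\dots,1)$, so that $A^p\equiv0$, and a non-zero polynomial $R$ with rational coefficients. By Proposition \ref{prop:core}, every patch $U'\subseteq U$ contains a point where the products are independent. At that point $(\Lambda^1,\dots,\Lambda^P)$ is a submersion by Lemma \ref{lem:sub}, so $R(\Lambda^1,\dots,\Lambda^P)$ does not vanish identically on $U'$. By Lemma \ref{lem:cover} its zero set has codimension at least one. Countably many charts and polynomials suffice.
\end{proof}

By Lemma \ref{lem:fam}, after a generic translation in $X$, any $C^1$ family with $q$ parameters consists of stable permittivities and has no positive eigenvalue whose multiplicity $m$ satisfies $m(m+1)/2-1>q$. For $q=1$ this is the non-crossing rule: the positive spectrum stays simple along the whole path.

\begin{remark}\label{rem:cube}
The exceptional set in Theorem \ref{thm:main} i) can be non-empty. For $\Omega=(0,\pi)^3$ and $\e=I_3$, the fields $(\sin x_2\sin x_3,0,0)$ and $(0,\sin x_1\sin x_3,0)$ are eigenvectors with $\lambda=2$, and their scalar product vanishes.
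\end{remark}

Finally, we show that the bound for one eigenvalue of multiplicity $m$ cannot be improved.

\begin{proposition}\label{prop:ball}
Let $\Omega$ be the unit ball, let $\e_*=I_3$, and let $D$ and $\mathbb M$ be as in \eqref{ass}. For every $m\ge2$, the set of $\e\in\PP$ with a positive eigenvalue of multiplicity $m$ contains a manifold of codimension $m(m+1)/2-1$, and it is not covered by countably many manifolds of larger codimension.
\end{proposition}
\begin{proof}
Let $j_n$ be the spherical Bessel functions and $\psi_n(t):=tj_n(t)$. For $\e=I_3$ the eigenvalues are the squares of the positive zeros of $\psi_n$ and of $\psi_n'$, $n\ge1$, and each zero contributes $2n+1$ eigenvectors (see, e.g., \cite{CD}). Choose $\ell\equiv1\pmod3$ with $2\ell+1\ge m$, and a positive zero $\kappa$ of $\psi_\ell$. By Siegel's theorem $\kappa$ is transcendental (see \cite[\S15.28]{Wa}). Recall that
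\[
\psi_{n-1}+\psi_{n+1}=\tfrac{2n+1}t\psi_n,\qquad\psi_n'=\psi_{n-1}-\tfrac nt\psi_n=\tfrac{n+1}t\psi_n-\psi_{n+1}.
\]
Thus $\psi_{\ell-1}(\kappa)=\psi_\ell'(\kappa)\ne0$. For $n\ne\ell$, the quotients of $\psi_n(\kappa)$ and $\psi_n'(\kappa)$ by $\psi_{\ell-1}(\kappa)$ are polynomials in $1/\kappa$ with integer coefficients, of exact degrees $|n-\ell|-1$ and $|n-\ell|$. So they are non-zero. The eigenspace of $\kappa^2$ therefore consists exactly of the fields
\[
E_Y(x)=j_\ell(\kappa|x|)\,\hat x\times\nabla_SY(\hat x),\qquad\hat x=x/|x|,
\]
where $Y$ is a spherical harmonic of degree $\ell$ and $\nabla_S,\Delta_S$ act on the unit sphere. We have
\[
2E_Y\cdot E_{Y'}=j_\ell(\kappa|x|)^2\,\big(\Delta_S+2\ell(\ell+1)\big)(YY').
\]
The operator in parentheses is injective, because $2\ell(\ell+1)\equiv1\pmod3$ whereas $n(n+1)\not\equiv1\pmod3$ for all $n$. The $(\ell+1)(2\ell+1)$ products $Y_iY_j$, $i\le j$, of a basis of harmonics are linearly independent (cf.\ \cite{CdV}). Indeed, their span is rotation invariant and contains the square of the Legendre polynomial of degree $\ell$, whose Legendre coefficients of degrees $0,2,\dots,2\ell$ are positive. So its dimension is at least $\sum_{k=0}^\ell(4k+1)=(\ell+1)(2\ell+1)$. Hence the functions $E_{Y_i}\cdot E_{Y_j}$ are independent in $\Omega$, and by analyticity in $D$.

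By \eqref{dM}, the map $\e\mapsto M(\kappa^2,\e)\in\Sym_{2\ell+1}$ is a submersion at $I_3$, where it vanishes. By \eqref{ker} there are $\e$ arbitrarily close to $I_3$ for which $\kappa^2$ has multiplicity exactly $m$. For such $\e$ the products of the $u_i(\kappa^2,\e)$ are still independent in $D$, and hence so are the products of a basis of the eigenspace. Lemma \ref{lem:sub}, applied in a chart centered at $\e$, gives the required manifold. Every manifold of larger codimension meets it in a relatively nowhere dense set, so the last assertion follows from Baire's theorem.
\end{proof}

\begin{remark}
Two points are not settled here. We have not shown that every multiplicity occurs in every cavity. Moreover, if $\e_*$ is anisotropic in $D$ and only scalar perturbations are allowed, then (H2) fails, and we obtain Theorem \ref{thm:simple} but not Theorem \ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}\small
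\bibitem{Al} J.H. Albert, Genericity of simple eigenvalues for elliptic PDE's, Proc. Amer. Math. Soc. 48 (1975), 413--418.
\bibitem{Ar} V.I. Arnold, Modes and quasimodes, Funct. Anal. Appl. 6 (1972), 94--101.
\bibitem{Ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.
\bibitem{BCT} J.M. Ball, Y. Capdeboscq, B. Tsering Xiao, On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise regular coefficients, arXiv:1201.2006.
\bibitem{CdV} Y. Colin de Verdi\`ere, Sur une hypoth\`ese de transversalit\'e d'Arnold, Comment. Math. Helv. 63 (1988), 184--193.
\bibitem{CD} M. Costabel, M. Dauge, Maxwell eigenmodes in product domains, in \emph{Maxwell's Equations: Analysis and Numerics}, De Gruyter, 2019.
\bibitem{EP} A. Enciso, D. Peralta-Salas, Nondegeneracy of the eigenvalues of the Hodge Laplacian for generic metrics on 3-manifolds, arXiv:1003.4206.
\bibitem{GK} J. Greilhuber, W. Kepplinger, On Arnold's transversality conjecture for the Laplace--Beltrami operator, arXiv:2312.16939.
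\bibitem{GK2} J. Greilhuber, W. Kepplinger, Spectral geometry of the curl operator on smoothly bounded domains, arXiv:2502.13067.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{Ke} W. Kepplinger, On spectral simplicity of the Hodge Laplacian and curl operator along paths of metrics, arXiv:2211.06916.
\bibitem{LLZ} P.D. Lamberti, P. Luzzini, M. Zaccaron, Permittivity optimization for Maxwell's eigenvalues, arXiv:2311.16271.
\bibitem{LPZ} P.D. Lamberti, D. Pauly, M. Zaccaron, Shape derivatives of the eigenvalues of the de Rham complex for Lipschitz deformations and variable coefficients, Parts I and II, arXiv:2410.19960 and arXiv:2502.12670.
\bibitem{LZ} P. Luzzini, M. Zaccaron, A few results on permittivity variations in electromagnetic cavities, arXiv:2202.00511.
\bibitem{vNW} J. von Neumann, E. Wigner, \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen, Phys. Z. 30 (1929), 467--470.
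\bibitem{NW} T. Nguyen, J.-N. Wang, Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media, Proc. Amer. Math. Soc. 140 (2012), 595--605.
\bibitem{Pi} R. Picard, An elementary proof for a compact imbedding result in generalized electromagnetic theory, Math. Z. 187 (1984), 151--164.
\bibitem{PS} Y. Privat, M. Sigalotti, The squares of the Laplacian--Dirichlet eigenfunctions are generically linearly independent, ESAIM Control Optim. Calc. Var. 16 (2010), 794--805.
\bibitem{Ta} L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 193--230.
\bibitem{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, Amer. J. Math. 98 (1976), 1059--1078.
\bibitem{Wa} G.N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
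\bibitem{We} C. Weber, A local compactness theorem for Maxwell's equations, Math. Methods Appl. Sci. 2 (1980), 12--25.
\end{thebibliography}

\end{document}
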